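# THE ASYMPTOTIC SHAPE OF TWO EQUALLY STRONG INFECTIONS ON $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-type continuum growth model on $\mathbb R^d$, $d\ge2$, with equal infection rates and outbursts of radius one. Both types may then grow without bound, and the main result describes how they share the space. Almost surely, the region of each type, scaled by $1/t$, converges to a random cone, and a type grows without bound if and only if its cone has non-empty interior. In particular, a surviving type always takes a positive fraction of space.

## 1 Introduction

Deijfen, Häggström and Bagley (2004) introduced a model for two infections competing for space in $\mathbb R^d$. The infections start from disjoint bounded sets $\Gamma_1,\Gamma_2$ of positive volume, and type $i$ occupies the region $S^i_t$ at time $t$. Outbursts occur in $S^i_t$ at rate $\lambda_i$ per unit volume, and each outburst passes its type on to the uninfected points of a ball around it. In the present paper these balls have radius 1.

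Write $G_i$ for the event that type $i$ grows without bound. The main theorem of that paper says that $G_1\cap G_2$ has probability zero for all but countably many values of $\lambda_2/\lambda_1$. Deijfen and Häggström (2004) showed that it has positive probability when $\lambda_1=\lambda_2$. Our purpose is to describe what coexistence looks like.

Let $\lambda_1=\lambda_2=\lambda$ from now on. By the shape theorem of Deijfen (2003), $(S^1_t\cup S^2_t)/t$ converges to a ball, and we choose $\lambda$ so that this is the unit ball. The shape theorem does not say how the ball is divided. The types might mix, their shares might oscillate, or one of them might survive along thin tentacles only.

Let $U_i$ be the set of unit vectors $\theta$ for which there is an $\varepsilon>0$ such that every point $x$ with $|x|>1/\varepsilon$ and $|x/|x|-\theta|<\varepsilon$ ends up with type $i$. The sets $U_1$ and $U_2$ are open and disjoint. The main result is as follows.

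**Theorem 1.1** *Let $d\ge2$ and $\lambda_1=\lambda_2$. Then, almost surely,*

*(a) $U_1\cup U_2$ has full measure in the unit sphere;*

*(b) for $i=1,2$, the event $G_i$ occurs if and only if $U_i\neq\emptyset$.*

Together with the shape theorem, this immediately gives a shape theorem for each type.

**Corollary 1.1** *Almost surely, the volume of the symmetric difference between $S^i_t/t$ and $\{r\theta:0\le r\le1,\ \theta\in U_i\}$ tends to zero. In particular, the fraction of the infected region that has type $i$ converges, and the limit is positive exactly on $G_i$.*

**Remark 1.1** Apply (b) at the time of a given outburst, with $\Gamma_1$ the set that it has just infected. It follows that almost surely *every* infinite branch of the tree of infection contains all distant points of some open cone.

**Remark 1.2** Rotational invariance is used throughout, so the lattice is not covered. Nor do we treat random radii.

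Coexistence at equal rates goes back to Häggström and Pemantle (1998), for the Richardson model on $\mathbb Z^2$. Amir, Elboim and Kozma (2026) exclude coexistence at unequal rates in that model, and pose the description of the equal-rate case as an open problem. Pimentel (2007) proved convergence of the territories to sectors for a rotationally invariant planar model. Howard and Newman (2001) showed that infinite geodesics in Euclidean first-passage percolation have directions in all dimensions, but their uniqueness result for a given direction is planar. In the plane, (b) is tied to the absence of three geodesics with a common direction, which Coupier (2011) proved for an exactly solvable model. We know of no published result like (a) or (b) for $d\ge3$.

The difficulty in (b) is that a type may survive in an exceptional direction, and that paths are not ordered when $d\geq3$. We show that every long path of infection passes through a local configuration, called a lock, which forces all paths to a nearby box to merge with it. A surviving type therefore owns such boxes on many scales. Placing a very fast path in one of them, at bounded cost in probability, hands a whole cone to its owner. This requires many scales on which the fluctuations are known up to constant factors. Their existence is also derived from the locks.

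Several ideas are borrowed.

- The use of scales at which the fluctuations touch a regular majorant comes from Basu, Sidoravicius and Sly (2023). They work in the plane and rely on a polynomial variance bound available there.
- Lemma 3.1 is an analogue of the Gaussian inequalities of Paouris and Valettas (2018) and Chen (2023). Its last assertion is close to Aldous (2016).
- Mean passage times are estimated as in Alexander (1993), and the straightness of geodesics as in Newman (1995).
- Locks resemble the confluence events of Gwynne and Miller (2020), and counting local modifications goes back to van den Berg and Kesten (1993).
- Section 5 exploits a conflict between rigidity and insertion tolerance, familiar from Ghosh and Peres (2017).

Section 2 describes the model in terms of passage times, and Section 3 collects estimates for these. The key proposition on locks is proved in Section 4. Section 5 shows that there are many usable scales, and Theorem 1.1 is proved in Section 6.

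## 2 Construction of the model

Let $\Pi$ be a Poisson process on $\mathbb R^d\times(0,\infty)$ with intensity $\lambda$. A point $(x,\tau)$ is called a *germ* with *delay* $\tau$, and is usually denoted by $x$. Let each germ cause an outburst $\tau$ time units after its location has been infected. This produces the growth model; see Gouéré and Marchand (2008).

A *chain* from $u$ to $v$ is a sequence of distinct germs $x_1,\dots,x_k$, $k\ge0$, such that consecutive points of $u,x_1,\dots,x_k,v$ are at distance at most 1. Its *time* is the sum of its delays, and $T(u,v)=T(v,u)$ is the least such time. For a chain from a set we require instead that $x_1$ lies in the set.

With $\Gamma=\Gamma_1\cup\Gamma_2$, a point $v\notin\Gamma$ is infected at time $T(\Gamma,v)$. The optimal chain, or *geodesic*, is almost surely unique. It is the line of ancestors of $v$, and $v$ gets the type of $x_1$. A *ray* is an infinite chain from $\Gamma$ whose initial parts are geodesics. Only finitely many outbursts in a bounded set infect anything new, so by König's lemma there is a ray of type $i$ on $G_i$.

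The *part* of a chain between two of its germs $u,v$ does not include $u$ and $v$, and is a chain from $u$ to $v$. A chain has *slack* $a$ if its time exceeds the optimal one by at most $a$. All its parts then have slack $a$.

Constants $c,C$ depend only on $d$, unless otherwise stated. Let $\zeta(v)=\sup\{T(u,u'):u,u'\in B(v,2)\}$. Then
$$T(u,v')\le T(u,v)+T(v,v')+\zeta(v).\tag{2.1}$$
Using the germ of least delay in each cube of a fine grid, we see that $\zeta(v)$ is at most a sum of $C$ exponential variables. By subadditivity, $\mathrm ET(0,v)/|v|\to1$ and $\mathrm ET(0,v)\ge|v|-C$. Put
$$Y(u,v)=T(u,v)-|u-v|,\qquad \Xi(Q)=\sup_{u,v\in Q}|Y(u,v)|,$$
and define the *defect* $\Delta(u,x,v)=|u-x|+|x-v|-|u-v|$. If $x$ lies on a chain from $u$ to $v$ with slack $a$, and $u,x,v\in Q$, then
$$\Delta(u,x,v)\le3\Xi(Q)+a.\tag{2.2}$$
To confine a chain to a region, we apply (2.2) to its first germ outside the region.

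The *gain* of a chain from $u$ to $v$ is $|u-v|$ minus its time. For a unit vector $e$, its *$e$-gain* is $(v-u)\cdot e$ minus its time. Cutting a chain each time the current piece has gained $t$ shows, for both kinds of gain, that
$$\text{a chain with gain }(k+1)(t+1)\text{ contains }k\text{ disjoint chains with gain at least }t.\tag{2.3}$$

We use two standard inequalities for Poisson processes. The BK inequality (van den Berg 1996) says that the probability that increasing events occur on disjoint sets of germs is at most the product of their probabilities. The Harris inequality (Last and Penrose 2018) says that increasing events are positively correlated.

By Strassen (1965), the Harris inequality has the following consequence. If an increasing event $\mathcal A$ is determined by the germs in a set $M$, then germs can be added in $M$, at random, so that the law becomes $P(\cdot\,|\mathcal A)$. We call this *planting* $\mathcal A$. If we plant only in configurations belonging to some event, the resulting measure is at most $P/P(\mathcal A)$.

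## 3 Preliminaries

The first lemma says, roughly, that the lower tail of a passage time is at least Gaussian and the upper tail at most Gaussian.

**Lemma 3.1** *Let $Q$ be $\mathbb R^d$ or a rectangular box with sides at least 2. For $u,v\in Q$, let $T_Q$ be the least time of a chain from $u$ to $v$ with all germs in $Q$, and let $\Psi(s)=\log\mathrm Ee^{-s(T_Q-\mathrm ET_Q)}$. There is an $s_0>0$, depending only on $d$, such that on $[-s_0,s_0]$ the function $e^{Cs}\Psi(s)/s^2$ is non-decreasing and $\Psi(s)\le Cs^2\mathrm ET_Q$.*

*Proof:* Run the growth from $B(u,1)$ with the germs in $Q$, until the time $T=T_Q$ when $v$ is infected. Let $dx$ denote $\lambda$ times Lebesgue measure on $Q$. For a state $S$ and $x\in S\cap Q$, put
$$F(S)=\mathrm E_Se^{-sT},\qquad \phi(S,x)=F(S\cup B(x,1))/F(S).$$
From $S$, the time needed to infect $B(x,1)\cap Q$ is dominated by a sum of $C$ exponential variables. The Markov property and monotonicity then show that $\phi-1$ has the sign of $s$, and that $|\phi-1|\le C|s|$.

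Let $P_s$ be the law tilted by $e^{-sT}$. It is a Doob transform, under which outbursts occur at rate $\phi(S_t,x)dx$. Its relative entropy is
$$s\Psi'-\Psi=\mathrm E_s\int_0^T\!\!\int(\phi\log\phi-\phi+1)\,dx\,dt=\big(\tfrac12+O(s)\big)I,\tag{3.1}$$
where $I=\mathrm E_s\int_0^T\!\int(\phi-1)^2dx\,dt$.

Let $\xi_t$ be the location of the first outburst after time $t$ among the ancestors of $v$, and let $T_x$ be the passage time from $x$ to $v$. The Mecke formula gives
$$\mathrm E_S[e^{-sT};\xi_0\in dx]=dx\,\mathrm E_S\int_0^\infty e^{-s(\tau+T_x)}1_{\{\tau+T_x<T\}}d\tau=\frac{F(S\cup B(x,1))-F(S)}s\,dx.$$
So under $P_s$, given $S_t$, the point $\xi_t$ has density $(\phi-1)/s$. In particular $\int(\phi-1)dx=s$ and $I\le Cs^2\mathrm E_sT$.

Now realize $P_s$ from $\Pi$ by letting the delay of a germ at $x$ run at speed $\phi(S_t,x)$ once $x$ is infected. The ancestors of $v$ in this process form a chain of $\Pi$ with time $\int_0^T\phi(S_t,\xi_t)dt$. This is at least the passage time in $\Pi$. Hence $\mathrm ET\le\mathrm E_sT+I/s$, that is, $\Psi'\le I/s$.

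By (3.1), we get $s\Psi'\le(2+Cs)(s\Psi'-\Psi)$ for $s>0$, and the reverse inequality for $s<0$. Both give $(\log(\Psi/s^2))'\ge-C$. Finally, for $s>0$ we have $(\Psi/s)'\le C\mathrm E_sT\le C\mathrm ET$. This proves the last claim for $s>0$, and monotonicity extends it to $s<0$. $\Box$

**Lemma 3.2** *For $|v|,q\ge1$ we have $\|Y(0,v)\|_q\le Cq|v|^{0.6}$.*

*Proof:* By Lemma 3.1, $T(0,v)$ has exponential tails around its mean on the scale $|v|^{1/2}$. Let $A(\ell)=\mathrm EY(0,\ell e)\ge-C$. The geodesic from $0$ to $2\ell e$ contains disjoint parts that join its two endpoints to the spheres of radius $\ell-2$ around them. A union bound over nets in these spheres gives $A(2\ell)\ge2A(\ell)-C\ell^{0.6}$. Iterating and using $A(\ell)=o(\ell)$, we get $A(\ell)\le C\ell^{0.6}$. $\Box$

Let $m$ be a large integer. It will be fixed in Section 5, and until then **no constant $c,C$ depends on $m$**. Put
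$$K=2^m,\qquad p=600dm,\qquad f(\ell)=p+\|Y(0,\ell e)\|_p,$$
$$\sigma(\ell)=\sup_{\ell'\ge1}f(\ell')\min\{(\ell/\ell')^{1/m},(\ell/\ell')^{2/3}\}.$$
Then $f\le\sigma\le Cp\ell^{0.6}$ and
$$(\ell'/\ell)^{1/m}\le\sigma(\ell')/\sigma(\ell)\le(\ell'/\ell)^{2/3}\qquad(\ell'\ge\ell\ge1).\tag{3.2}$$
A scale $\ell$ is called *sharp* if $f(\ell)\ge\sigma(\ell)/2$. A box of length $\ell$ and width $w$ has one side $\ell$, along its axis, and all other sides $w$.

**Lemma 3.3** *Let $Q$ be a box of length $\ell$ and width between 2 and $\min\{\ell,\rho\sqrt{\ell\sigma}\}$, where $\rho\ge1$ and $\sigma=\sigma(\ell)$.*

*(a) $\|\Xi(Q)\|_p\le C\rho^{6d/p}\sigma$.*

*(b) For each $i\ge1$ there are a grid of at most $(\rho K)^{Ci}$ points and a variable $\xi_i$ with $\|\xi_i\|_p\le C\rho^{6d/p}(2^{-i/2}\sigma+2^ip)$ such that the following holds. For all $u,v\in Q$ with $|u-v|>\ell/K$, there are grid points $u',v'$ with $\big||u'-v'|-|u-v|\big|\le3\ell K^{-i}+C$ and $Y(u,v)\ge Y(u',v')-\xi_i$.*

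*Proof:* We may take $\rho$ to be an integer. Let $\ell_i=\ell K^{-i}$, and let $I$ be the first index with $\ell_I\le1$. Obtain a grid $\mathcal N_i$ by cutting each side of the concentric box $9Q$ into $(\rho K^{i+1})^3$ equal parts.

For $i<I$, let $M_i$ be the maximum of $|Y(u,v)|+\zeta(u)$ over $u,v\in\mathcal N_{i+1}$ with $|u-v|\le C\ell_i$. There are at most $C(\rho K^{i+2})^{6d}$ terms, and by (3.2) each has $p$-norm at most $C2^{-i}\sigma$. Hence $\|M_i\|_p\le C\rho^{6d/p}2^{-i/2}\sigma$.

Take $u,v\in3Q$ with $\ell_{j+1}<|u-v|\le C\ell_j$, where $j<I$. For $j<i\le I$, mark the points of the segment $[u,v]$ at distance $\ell_i/3$ from its ends, and move them to the nearest points of $\mathcal N_i$. The sine of the angle between the segment and the axis is at most $CK^i\rho\sqrt{\sigma/\ell}$. So the move perpendicular to the segment is at most $CK^{-2i-3}\sqrt{\ell\sigma}$, and the polygonal line through the new points is longer than the segment by at most $\sigma K^{-j-1}$. By (2.1),
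$$Y(u,v)\le C\sum_{i\ge j}M_i+\sigma K^{-j-1}.$$
This also bounds $\sup_Q\zeta$.

For the lower bound, let $u,v\in Q$ and $j<i\le I$. Prolong the segment by $\ell_i$ at both ends, and move the new ends to points $u',v'\in\mathcal N_i$. By (2.1),
$$Y(u,v)\ge Y(u',v')-Y(u',u)-Y(v,v')-2\sup_Q\zeta-\sigma K^{-i}.$$
Taking $i=j+1$ gives (a), and taking $j=0$ gives (b) for $i<I$. For $i\ge I$ we use $\mathcal N_I$. The error is then at most $C+C\sup_Q\zeta$, whose $p$-norm is at most $C\ell^{d/p}p\le C2^ip$. $\Box$

**Lemma 3.4** *Suppose that $\sigma=\sigma(\ell)\le C\ell$. Let $Z$ be the largest gain of a chain between two points in a box of length $C\ell$ and width $C\sqrt{\ell\sigma}$. Then $\|Z\|_{2p}\le C\sigma$, and $\|Z\|_q\le C_{q,m}\sigma$ for every $q$. If $\ell\ge K\sigma$, then $P(Z\ge t\sigma)\le K^{-t^{0.9}}$ for $C\le t\le K$.*

*Proof:* Take a chain from $u$ to $v$ with gain at least $t\sigma$. Let $a$ be the smallest of the numbers $t,2t,4t,\dots$ such that $\Delta(u,x,v)\le a\sigma$ for all its germs $x$. The chain lies in a deterministic box $Q_a$ for which, by Lemma 3.3 and (3.2),
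$$\|\Xi(Q_a)\|_p\le Ca^{0.01}(1+a\sigma/\ell)^{2/3}\sigma.$$
It has a part with gain at least $a\sigma/4$. This is clear if $a=t$, and otherwise we split the chain at a germ with defect above $a\sigma/2$. By (2.3) and the BK inequality, for $k\le t$,
$$P(Z\ge t\sigma)\le\sum_a\big(Ck\,a^{-0.99}(1+a\sigma/\ell)^{2/3}\big)^{pk}.$$
A fixed $k$ gives the moment bounds, with $k=10$ for the first one. The choice $k=\lceil t^{0.9}\rceil$ gives the last claim. $\Box$

Lemma 3.1 bounds all moments of the upper tail of $T$ in terms of its variance. With Lemma 3.4 we get $\|Y(0,\ell e)\|_q\le C_{q,m}\sigma(\ell)$ for all $\ell$ and $q$. The proof of Lemma 3.3 then gives
$$\|\Xi(Q)\|_q\le C_{q,m}\rho^{6d/q}\sigma(\ell)\qquad(q\ge p).\tag{3.3}$$

The next lemma produces very fast chains on sharp scales.

**Lemma 3.5** *There is a $C_1\ge1$ with the following property. Let $\ell$ be sharp, $\sigma=\sigma(\ell)$ and $t\ge1$. A box with axis $e$, length $C_1\ell+4t\sigma$ and width $C_1\sqrt{\ell\sigma}$ contains a chain with $e$-gain at least $t\sigma$ with probability at least $K^{-Ct^2}$.*

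*Proof:* Let $C'$ be a large constant, chosen last. If $\sigma\le C'tp$, require a germ with delay at most $1/8$ near each of $4t\sigma$ points spaced $1/2$ apart along the axis. This has probability at least $e^{-Ct\sigma}\ge K^{-Ct^2}$.

So assume that $\sigma>C'tp$. Since $f(\ell)\le C(\ell+p)$, we then have $\sigma\le C\ell$. Let $\varepsilon$ be a small constant. By (2.2) and Lemma 3.3, there are $C_1=C_1(\varepsilon)$ and a box $Q$ of length $C_1\ell$ and width $C_1\sqrt{\ell\sigma}$ such that, for each $\ell'\in[\ell/2,\ell]$, the geodesic from $0$ to $\ell'e$ leaves $Q$ with probability at most $\varepsilon^{2p}$. Let $T_Q$ and $\Psi$ refer to these endpoints, and put $s_1=p/(\varepsilon\sigma)$. We claim that
$$\Psi(s_1)\ge p\quad\text{for some }\ell'\in[\ell/2,\ell].\tag{3.4}$$

Suppose not. Lemma 3.1 gives $\Psi(\pm s_1)\le Cp$, so $\|T_Q-\mathrm ET_Q\|_p\le C\varepsilon\sigma$. We have $T\le T_Q$, with equality outside an event of probability $\varepsilon^{2p}$. Hölder's inequality gives first $\mathrm ET_Q-\mathrm ET\le C\varepsilon\sigma$ and then, with Lemma 3.4, $\|T-\mathrm ET\|_p\le C\varepsilon\sigma$ for all these $\ell'$. Since $\ell$ is sharp, $\mathrm EY(0,\ell e)\ge\sigma/3$.

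Fix a large constant $k$, and then a large constant $i$; neither depends on $\varepsilon$. Let $Q'$ be a box of length $Ck\ell$ and width $Ck\sqrt{\ell\sigma}$ around $[0,k\ell e]$. With probability at least $0.9$ we have $\Xi(Q')\le Ck^{0.7}\sigma$, and then the geodesic from $0$ to $k\ell e$ stays in $Q'$.

Cut this geodesic into a remainder and at least $k/2$ pieces of span slightly less than $\ell$. Choose the span so that Lemma 3.3(b) replaces each piece by a grid pair at a distance $\ell'\in[\ell-Ck\ell K^{-i}-C,\ell]$. By (2.1) and (3.2), $\mathrm EY(0,\ell'e)\ge\sigma/4$ for such $\ell'$.

With probability at least $0.8$, both $\xi_i$ and the deviations of all these grid pairs from their means are below $\sigma/100$. For the deviations, we use that their maximum has $p$-norm at most $2^{Ci}\varepsilon\sigma$. Each piece then has $Y\ge\sigma/5$. So $Y(0,k\ell e)\ge k\sigma/10-\Xi(Q')>\Xi(Q')$, a contradiction. This proves (3.4).

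Take $\ell'$ as in (3.4), and put $b=\mathrm ET_Q-\ell'\ge-C$. If $b\ge10\sigma$, then $T_Q\le\mathrm ET_Q-b/2$ with probability at least $1/2$. So in all cases $\Psi(s_1)\ge cs_1(b+\sigma)$.

Let $s=Cts_1$, which is at most $s_0$ if $C'$ is large. Lemma 3.1 gives $\Psi(s)\ge sb+10st\sigma$. The largest $e$-gain $Z$ of a chain in $Q$ therefore satisfies $\mathrm Ee^{sZ}\ge e^{10st\sigma}$. By (2.3) and the BK inequality,
$$P\big(Z\ge(k+1)(t\sigma+1)\big)\le P(Z\ge t\sigma)^k\quad\text{for all }k.$$
If $P(Z\ge t\sigma)\le e^{-4st\sigma}$, this would give $\mathrm Ee^{sZ}\le2e^{4st\sigma}$. Hence $P(Z\ge t\sigma)>e^{-4st\sigma}\ge K^{-Ct^2}$. $\Box$

## 4 A key proposition

Call a pair $(\ell,e)$ a *frame* if, with $\sigma=\sigma(\ell)$ and $w=\sqrt{\ell\sigma}$, two conditions hold.

- $\ell\ge K\sigma$.
- For $1\le t\le\ell/(4\sigma)$, a box with axis $e$, length $2C_1\ell$ and width $C_1w$ contains a chain with $e$-gain at least $t\sigma$ with probability at least $K^{-C_2t^2}$.

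Here $C_2$ is a large constant. By Lemma 3.5, all large sharp scales give frames.

We work in a frame and write points as $s\ell e+wy$, with $y\perp e$. Times, gains, defects and the lengths compared with them are measured in units of $\sigma$. The *excess* of a chain is minus its $e$-gain. Put $\delta(v)=|v|-v\cdot e$. Then $\delta=|y|^2/(2s)+O(1)$ for $s\ge1$ and $|y|\le K^{0.1}$, while $\delta\ge2K$ for $s\le-1$.

Let $R$ be a large constant, and put
$$L=R^{1.4},\qquad W=R^{1/2},\qquad R'=R^{2.3}.$$
In this section the constants $C,C_3,\dots,C_6$ do not depend on $R$, and $m$ is large compared with $R$.

The *sites* are the points with $s\in4L\mathbb Z$ and $y\in\mathbb Z^{d-1}$. In coordinates centred at a site $z$, define the following sets, where $j=-1,0,1$:

- the slab $H=\{|s|<2L\}$;
- the neighbourhoods $N=\{|s|<2L,\ |y|<C_3WL\}$ and $N^-=\{|s|\le3L/2,\ |y|\le C_3WL/2\}$;
- $\mathrm{Box}(V)=\{|s|<L,\ |y|<VL\}$, with its *back* face at $s=-L$ and its *front* face at $s=L$;
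- the boxes $D_j=\{|s-6C_1j|\le2C_1,\ |y|_\infty\le2C_1\}$ and their union $D$;
- the layers $H_j=N\cap\{|s-6C_1j|<3C_1\}$;
- the *middle box* $M=\{|s|\le C_1,\ |y|_\infty\le C_1\}$.

A chain *crosses $z$ with slope $V$* if one of its parts lies in $\mathrm{Box}(V)$, has a germ in $D$, and runs from a germ just beyond the back face to a germ just beyond the front face. We say that such germs are *at* the faces.

The site is *tame* if:

- (T1) any $u,v\in N^-$ are joined by a chain in $N$ of time at most $|u-v|+R$;
- (T2) every chain in $H$ between points of $N$ that has no germ in $D$ has gain at most $R$;
- (T3) every chain in $H$ between points of $N$ has gain at most $R'$.

It is *regular* if (T1) holds and (T3) holds with $R$ in place of $R'$.

Let $Z_j$ be the largest $e$-gain of a chain in $H_j$ between two points of $D_j$. The site is a *lock* if it is tame, $Z_0\le R$, and for $j=\pm1$:

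- $Z_j\ge C_6R$;
- no two disjoint chains in $H_j$ between points of $D_j$ both have $e$-gain at least $Z_j-C_5R$.

Finally, the site is *good* if it is regular and, given the germs outside $D$, it is a lock with probability at least $K^{-R^3}$. All these properties are determined by the germs in $H$.

The result we are aiming for is the following.

**Proposition 4.1** *For all $\Lambda,\eta>0$ there is an $n_0$ such that, for $n\ge n_0$ and every sufficiently large sharp $\ell$, the following holds with probability at least $1-\eta$. Every geodesic that runs from $\{s\le0\}$ to $\{s\ge4L(n+1)\}$ within distance $\Lambda\sqrt{n\ell\sigma(n\ell)}$ of the axis crosses a lock with slope $W$.*

We begin with two deterministic lemmas. By symmetry, they also hold with the direction of travel reversed.

**Lemma 4.1** *Let the site be tame, $1\le V\le W$ and $V'=\max\{W,C_4V\}$. Let $\pi,\pi'$ be chains with slack $R^{2.35}$ from a common source outside $N$. Suppose that $\pi$ has a part in $H$ from a germ $u$ at the back face of $\mathrm{Box}(V)$ to a germ $v$ at its front face. If $g$ is a germ of $\pi'$ in $D$, then the last germ $u'$ of $\pi'$ before $g$ outside $\mathrm{Box}(V')$ is at the back face.*

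*Proof:* Take $C_3=4C_4$, so that all these germs lie in $N^-$. One can reach $g$ by following $\pi$ to $u$ and then using (T1). One can reach $v$ by following $\pi'$ to $u'$ and then using (T1). Add the two resulting inequalities, and apply (T3) to the part of $\pi$ between $u$ and $v$ and to the part of $\pi'$ between $u'$ and $g$. This gives
$$\Delta(u',g,v)\le\Delta(u,g,v)+CR^{2.35}\le CV^2L+CR^{2.35}.$$
If $u'$ is not at the back face, the left side is at least $cV'^2L$. Since $W^2L=R^{2.4}$, this is impossible when $C_4$ and $R$ are large. $\Box$

**Lemma 4.2** *Suppose that a geodesic $\gamma$ from a source outside $N$ crosses a lock with slope $W$. Then every geodesic from this source to a point of $M$ coincides with $\gamma$ up to a germ in $H_{-1}$, and stays in $N$ afterwards.*

*Proof:* Let $u,v$ be at the back and front faces of $\mathrm{Box}(C_4W)$. Replacing $z$ by another point of $D$ changes $\delta(z-u)$ and $\delta(v-z)$ by at most $CW^2=CR$. So (T1) lets us join the best chains of the three layers into a chain in $N$ from $u$ to $v$ with excess at most
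$$\delta(z-u)+\delta(v-z)-Z_{-1}-Z_0-Z_1+CR.\tag{4.1}$$

Now let $u,v$ be the ends of the crossing of $\gamma$. A decrease of $s$ by 1 along the crossing would create a defect of at least $K$, which (T1) and (T3) exclude. So the crossing visits the boxes $D_j$ in order, and stays in $H_j$ between its first and last visits to $D_j$. Let $z_j\le Z_j$ be its $e$-gain between these visits, with $z_j=0$ if there is no visit. By (T2), the excess of the crossing is at least
$$\delta(z-u)+\delta(v-z)-z_{-1}-z_0-z_1-CR.\tag{4.2}$$
Since $\gamma$ is optimal, $z_{-1}\ge Z_{-1}-C_5R$ for a suitable $C_5$. We take $C_6>C_5$.

Let $\pi'$ be a geodesic to a point of $M$, and let $g$ be its last germ. By Lemma 4.1, $\pi'$ reaches $g$ inside $\mathrm{Box}(C_4W)$ from a germ $u'$ at the back face. Apply the same two bounds between $u'$ and the first subsequent germ in $D_0$. They show that $\pi'$, too, has a part in $H_{-1}$ between points of $D_{-1}$ with $e$-gain at least $Z_{-1}-C_5R$. By the definition of a lock, the two parts share a germ. Uniqueness of geodesics finishes the proof. $\Box$

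**Lemma 4.3** *A site is good with probability at least $1-R^{-p/40}$.*

*Proof:* For a box $Q$ slightly larger than $N$, Lemma 3.3 and (3.2) give $\|\Xi(Q)\|_p\le CR^{0.96}$. If $\Xi(Q)\le R/3$, the site is regular, since (2.2) confines the geodesics in (T1) to $N$. So regularity fails with probability at most $R^{-p/30}$. By Lemma 3.4, the probability that (T2) holds and (T3) fails is at most $K^{-(R'/2)^{0.9}}$.

Let $\tilde P$ be the conditional law given the germs outside $D$. By Markov's inequality, outside an event of probability $R^{-p/40}$ the site is regular and
$$\tilde P(\text{regular})\ge1-1/K,\qquad\tilde P(\text{(T3) fails})\le K^{-R^{2.05}}.$$
Assume this. For $j=\pm1$, let $q_j(t)=\tilde P(Z_j\ge t)$ and $t_i=(C_6+iC_5)R$. Then $q_j(t_0)\le1/K$, while $q_j(t)\ge K^{-C_2t^2}$ by the definition of a frame.

If $q_j(t_i)<10q_j(t_{i-1})^2$ for all $1\le i\le I$, then $10q_j(t_I)\le(10/K)^{2^I}$. This is false for some $I\le C\log R$. So there is a $t^{(j)}\in[C_6R,CR\log R]$ with
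$$q_j(t^{(j)})\ge10\,q_j(t^{(j)}-C_5R)^2.$$
Put $q=q_{-1}(t^{(-1)})q_1(t^{(1)})$. By the Harris inequality, (T1) and the two events $Z_j\ge t^{(j)}$ hold together with $\tilde P$-probability at least $(1-1/K)q$.

The three layers are independent under $\tilde P$. So requiring also $Z_0\le R$ removes at most $q/K$. By the BK inequality, forbidding two disjoint chains with $e$-gain $t^{(j)}-C_5R$ removes at most $q/10$ for each $j$. Hence $\tilde P(\text{lock})\ge q/2-K^{-R^{2.05}}\ge K^{-R^3}$. $\Box$

**Lemma 4.4** *Fix a box of length $\ell$ and width $w$ that meets $\{s=0\}$. With probability at least $1-2^{-n}$, the following holds. Every chain that starts in this box, ends on first reaching $\{s\ge4L(n+1)\}$, and has excess at most $n$, crosses with slope 1 at least $n/2$ good sites in distinct slabs.*

*Proof:* Put $\sigma_L=\sigma(L\ell)$ and $w_L=\sqrt{L\ell\sigma_L}\le L^{5/6}w$, and let $U$ be a large constant. Divide the chain into *steps*. A step ends when the chain has moved $L\ell$ along the axis, in either direction, or $Uw_L$ across it. The step is *straight* if it ends by a forward move, and *crooked* otherwise; the last, incomplete step is neither. A crooked step has $\delta\ge cU^2\sigma_L/\sigma$.

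Record the cells of length $L\ell$ and width $w_L$ in which the steps begin. For $\nu$ steps there are at most $(CU)^{d\nu}$ records, and $\nu\ge n$. Each step lies in a box determined by its cell. By Lemma 3.3, this box contains a chain with gain $U\sigma_L/\sigma$ with probability at most $(CU^{-0.9})^p$.

By the BK inequality, outside an event of probability $2^{-n-1}$, no record with $\nu\ge n$ steps admits $\nu$ disjoint such chains. By (2.3), the total gain of the steps is then at most $6U\nu\sigma_L/\sigma$. Since the excess is at most $n$, at most $\nu/100$ steps are crooked when $U$ is large. It follows that $\nu\le5n$, and that crooked steps meet at most $n/10$ of the first $n$ slabs.

In each remaining slab, consider the passage from $s=-L$ to $s=L$ that contains the first germ with $s\ge0$. It is covered by at most five straight steps. Since $Uw_L$ is much smaller than $Lw$, the passage crosses a site with slope 1.

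There are at most $R^{Cn}$ choices of the record and these sites. Sites in distinct slabs are good independently. By Lemma 4.3 and a union bound, outside a further event of probability $2^{-n-1}$, at most $n/3$ of the sites fail to be good. $\Box$

Call a configuration *directed* for the points $a,b$ if $s$ never decreases by 1 along a chain from $a$ to $b$ with slack $R^{2.35}$. We next examine what happens when good sites are turned into locks.

**Lemma 4.5** *In a configuration $\omega$, let $\pi$ be a chain from $a$ to $b$ with slack $CR$. Suppose that it crosses with slope 1 a set $J$ of at most $2d+1$ good sites, lying in distinct slabs between those of $a$ and $b$. Let $\omega'$ differ from $\omega$ only in the sets $D(z)$, $z\in J$. Suppose that these sites are locks in $\omega'$, and that both configurations are directed.*

*(a) Rerouting $\pi$ through the lock $z$ as in (4.1) saves time at least $Z(z)-CR$, where $Z(z)=Z_{-1}+Z_1$.*

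*(b) The fully rerouted chain $\pi'$ has slack $R^{2.35}$ in $\omega'$.*

*(c) A chain from $a$ to $b$ with slack $R^{2.35}$ in $\omega'$ that has a germ in $D(z)$, $z\in J$, crosses $z$ with slope $W$.*

*Proof:* Since $\omega$ is directed, $\pi$ visits $D(z)$ only during its crossing. By regularity, the crossing has excess at least $\delta(z-u)+\delta(v-z)-CR$. Comparison with (4.1) gives (a).

Consider the geodesic from $a$ to $b$ in $\omega'$. Between its first and last visits to $D(z)$ it stays in $H(z)$, so it gains at most $R'$ there. Replace this stretch by a chain of $\omega$ given by (T1). Doing so for each $z\in J$ shows that $T_\omega(a,b)\le T_{\omega'}(a,b)+CR'$, and (b) follows. Part (c) is Lemma 4.1, applied in both directions, with $\pi'$ as the reference chain and $V=1$. $\Box$

Divide the sites into at most $R^{2d}$ *classes*, so that the sets $N(z)$ within a class are disjoint.

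*Proof of Proposition 4.1:* By (3.2) and Lemma 3.3, with probability tending to 1 as $n\to\infty$, all geodesics in question have excess at most $n$. Lemma 4.4, with a union bound over polynomially many starting boxes, shows that with probability tending to 1 each of them crosses with slope 1 at least $n/(2R^{2d})$ good sites of one class. For fixed $n$, the configuration is directed for all relevant pairs of sites with probability tending to 1 as $\ell\to\infty$. This follows from Lemma 3.3, since $\sigma(\ell)=o(\ell)$.

Suppose that one of the geodesics crosses no lock with slope $W$. Let $a$ and $b$ be the first and last of its good sites in the class. Join $a$ and $b$ to the intervening part of the geodesic by (T1). The regularity of $a$ and $b$ shows that the resulting chain has slack $CR$.

Thus the following event $\mathcal E(a,b)$ occurs. The configuration is directed, and some chain $\pi$ from $a$ to $b$ with slack $CR$ crosses, in the slabs between $a$ and $b$, at least $n'=n/(3R^{2d})$ good sites of the class with slope 1, but no lock with slope $W$. There are $O(n^{2d})$ pairs $a,b$. So it suffices to prove, with $k=2d+1$, that
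$$\binom{\lfloor n'\rfloor}kP(\mathcal E(a,b))\le K^{kR^3}(1+o(1))\qquad(\ell\to\infty).\tag{4.3}$$

Let $J$ be a set of $k$ sites of the class, in distinct slabs, and condition on the germs outside $\bigcup_{z\in J}D(z)$. Let $\mathcal E_J$ be the event that, with positive conditional probability, $\mathcal E(a,b)$ occurs with $J$ among the good sites crossed by $\pi$ with slope 1. The left side of (4.3) is at most $\sum_JP(\mathcal E_J)$.

Let $\mathcal E'_J$ be the event that $\mathcal E_J$ occurs, all sites of $J$ are locks, and the configuration is directed. By the definition of a good site, $P(\mathcal E_J')\ge K^{-kR^3}P(\mathcal E_J)-o(1)$. So (4.3) follows if the events $\mathcal E'_J$ are disjoint.

Suppose that $\omega'\in\mathcal E'_J\cap\mathcal E'_{\tilde J}$. Let $(\omega,\pi)$ and $(\tilde\omega,\tilde\pi)$ be corresponding configurations in $\mathcal E(a,b)$, with their chains. We claim that $\tilde\pi$ has no germ in $D(z)$ for $z\in J\setminus\tilde J$.

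If $\tilde J$ has a site in the slab of $z$, the claim holds because $\tilde\pi$ crosses that site and $\tilde\omega$ is directed. Otherwise $\tilde\omega$ and $\omega'$ agree in this slab, so $z$ is a lock in $\tilde\omega$. If $\tilde\pi$ visited $D(z)$, Lemma 4.5(b) and (c) would show that the rerouted chain $\tilde\pi'$ crosses $z$ with slope $W$. Then so would $\tilde\pi$, contrary to its choice.

By the claim, $\tilde\pi$ can be converted into a chain of $\omega$. At the sites of $\tilde J\cap J$ we use (T1). At the sites of $\tilde J\setminus J$ we reroute through the lock, whose neighbourhood is the same in $\omega$ as in $\omega'$. This gives
$$T_\omega(a,b)\le T_{\tilde\omega}(a,b)-\sum_{z\in\tilde J\setminus J}Z(z)+CR.$$
Adding the symmetric inequality, we get $\sum_{z\in J\triangle\tilde J}Z(z)\le CR$. Since $Z(z)\ge2C_6R$, choosing $C_6$ large forces $J=\tilde J$. $\Box$

## 5 The number of sharp scales

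From now on $R$ is fixed, and constants may depend on it.

**Proposition 5.1** *There are integers $r$ and $m$ such that $\sigma(K^r\ell_1)\ge2^{r+2}\sigma(\ell_1)$ for every sharp $\ell_1$.*

The idea is that the time along a geodesic can be lowered at any one of many locks without changing the rest of the geodesic. If the fluctuations grew too slowly, the lock that was used could be identified afterwards. This would contradict the low cost of the change.

*Proof:* Suppose that the inequality fails for $\ell_1$. We choose $r$ large and then $m$ large; constants $C$ depend on neither. Put $\ell=K^2\ell_1$. By (3.2), $\sigma(\ell)\le16\sigma(\ell_1)\le Cp\ell_1$. So Lemma 3.5 shows that $(\ell,e)$ is a frame, and we use its units.

Let $n=K^{r-3}$ and $b=4L(n+1)\ell e$, and let $\gamma$ be the geodesic from $0$ to $b$. Let $Q$ be the box of length $3|b|$ and width $K\sqrt{|b|\sigma(|b|)}$ centred at $b/2$. Lemma 3.3 and our assumption give $\|\Xi(Q)\|_p\le C2^r$. Hence, with $A=C4^r$, the event $\mathcal G=\{\Xi(Q)\le A\}$ fails with probability at most $K^{-10dr}$.

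On $\mathcal G$, (2.2) shows that $\gamma$ stays in $Q$, that the configuration is directed, and that $\gamma$ visits $D(z)$ for at most $K$ sites $z$ in each slab. The box $Q$ contains at most $K^{dr}$ sites.

Call a site *special* if it is a lock that $\gamma$ crosses with slope $W$. Suppose that a good site $z$, crossed by $\gamma$ with slope 1, is turned into a lock by changing the germs in $D(z)$, and that both configurations are in $\mathcal G$. By Lemma 4.5(a) the passage time decreases, so the new geodesic visits $D(z)$. By Lemma 4.5(c), $z$ becomes special. Conditioning on the germs outside $D(z)$, as in the last proof, gives
$$P(z\text{ special},\mathcal G)\ge K^{-R^3}P(z\text{ good and crossed with slope }1,\ \mathcal G)-P(\mathcal G^c).$$
Sum over $z$ and use Lemma 4.4. For one class, the expected number of special sites on $\mathcal G$ is at least $nK^{-C}$. We consider only this class, which has at most one special site in each slab on $\mathcal G$.

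There is thus a $j$ with $2^j\ge nK^{-C}$ such that, with probability at least $K^{-C}$, the event $\mathcal G$ occurs and there are more than $2^j$ special sites. Sample $\omega$ conditioned on this, and choose $k$ uniformly in $\{1,\dots,2^j\}$. In the middle box of the $k$th special site, plant a chain with $e$-gain $CR$. Call the result $\omega'$. For every site $z$,
$$\mathrm{Prob}(\omega'\in\cdot\,,\text{ the planting is at }z)\le K^C2^{-j}P(\cdot).\tag{5.1}$$
In particular, $\omega'\in\mathcal G$ with probability at least $0.99$.

By (4.1) and (4.2), the passage time from $0$ to $b$ decreases by some $h\ge1$. So the new geodesic uses an added germ. Before the first added germ it is a geodesic of $\omega$ to a point of $M$, and after the last it is a geodesic of $\omega$ from a point of $M$. By Lemma 4.2, in both directions, it differs from $\gamma$ only between a germ in $H_{-1}$ and a germ in $H_1$. If $\omega'\in\mathcal G$, this portion stays in the slab. The special sites of $\omega'$ are then those of $\omega$ with the $k$th removed, since that site now has $Z_0>R$.

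Let $X_i=T(0,g_i)-g_i\cdot e$, where $g_i$ is the first germ of $\gamma$ in the set $D$ of the $i$th special site. Define $X'_i$ in the same way from $\omega'$. Then $|X_i|\le4A$ and
$$X'_i=X_i\quad(i<k),\qquad X'_i=X_{i+1}-h\quad(k\le i\le2^j).$$

We try to recover $k$ from $X'$, one binary digit at a time. Consider the dyadic interval of length $2^i\ge4$ that contains $k$. Let $a_1,\dots,a_4$ and $a_1',\dots,a_4'$ be the averages of $X$ and $X'$ over its quarters. Then
$$(a'_1-a'_2)-(a'_3-a'_4)=(a_1-a_2)-(a_3-a_4)\pm h\vartheta+O(A2^{-i}).$$
The sign is $+$ exactly when $k$ is in the left half. The number $\vartheta\in[0,1]$ is a tent function of the position of $k$ in its half, and $\mathrm{Prob}(\vartheta\le1/400)\le1/400+2^{2-i}$. We guess the half from the sign of the left side.

The quantities $(a_1-a_2)^2+(a_3-a_4)^2$, averaged over $k$ and summed over $i$, total at most $CA^2$, by the orthogonality of the Haar basis. So the expected number of wrong guesses is at most $j/400+CA^2$. Since $j\ge m$ and $A$ does not depend on $m$, this is at most $j/250$ for large $m$.

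Let $\mathcal L(\omega')$ be the set of values of $k$ for which at most $j/25$ guesses would be wrong. It contains the true $k$ with probability at least $0.89$. A value of $k$ is determined by its last digit and the set of wrong guesses, so $|\mathcal L(\omega')|\le2^{j/2}$.

By Markov's inequality, with probability at least $0.9$ the $(k-1)$th and $k$th special sites of $\omega'$ are at most $30n/2^j\le K^C$ slabs apart. Here the $0$th site is the origin. The planted site lies between these two and is visited by the geodesic of $\omega'$. So, with probability at least $1/2$, it belongs to a set of at most $K^C2^{j/2}$ sites determined by $\omega'$. By (5.1),
$$\tfrac12\le K^C2^{-j/2}\le K^{C-r/2},$$
which is false for large $r$. $\Box$

We now fix $r$ and $m$, and allow constants to depend on them. Let $\mathcal K$ be the set of integers $k$ for which $[2^k,2^{k+1})$ contains a sharp scale.

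**Lemma 5.1** *The set $\mathcal K$ has positive upper density.*

*Proof:* For every $\ell$, there is an $\ell'$ that attains the supremum defining $\sigma(\ell)$ up to a factor 2. By (3.2), $\ell'$ is sharp, and by Proposition 5.1, $\ell'>\ell K^{-r}$. Hence $\mathcal K$ is infinite.

Let $k<k'$ be consecutive elements of $\mathcal K$ with $k'>k+rm+2$, and take $\ell=2^{k+rm+2}$. Then $\ell'\ge2^{k'}$, so that $\sigma(\ell)\le2\sigma(2^{k'})(\ell/2^{k'})^{2/3}$. Thus, for all consecutive $k<k'$ in $\mathcal K$,
$$\log_2\sigma(2^{k'})-\log_2\sigma(2^k)\ge\tfrac23(k'-k)-C.$$
Sum this over the first $n$ elements $k_1,\dots,k_n$, and use $\sigma(\ell)\le C\ell^{0.6}$. We get $n\ge ck_n$ for large $n$. $\Box$

## 6 Proof of Theorem 1.1

We return to the original units. Put $\sigma_k=\sigma(2^k)$, $w_k=\sqrt{2^k\sigma_k}$ and $\alpha_k=w_k/2^k$. By (3.2), $2^{-1/2}\le\alpha_{k+1}/\alpha_k\le2^{-1/6}$.

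By (3.3) and the Borel–Cantelli lemma, almost surely
$$\Xi(B(0,2^k))\le2^{0.65k}\quad\text{for all large }k.\tag{6.1}$$
Apply (2.2) on successive dyadic scales. If $x$ is a distant germ on a geodesic from $\Gamma$, it follows that all later germs $x'$ satisfy
$$|x'|\ge|x|-|x|^{0.7},\qquad\mathrm{angle}(x,x')\le|x|^{-0.1}.\tag{6.2}$$
So every ray has a direction. Taking a limit of geodesics shows that every direction has a ray.

For each $k$, fix a maximal $\alpha_k$-separated set of unit vectors, and let $\theta_k$ be its element nearest to $\theta$. With $\varepsilon=1/100$, define
$$Q_k(\theta,\rho)=\{x:2^{k-2}\le x\cdot\theta_k\le2^{k+3},\ \mathrm{dist}(x,\mathbb R\theta_k)\le\min(\rho w_k,2^k)\},$$
$$b_k(\theta)=\sup_{\rho\ge1}\frac{\Xi(Q_k(\theta,\rho))}{\rho^\varepsilon\sigma_k}.$$
By (3.3), every moment of $b_k(\theta)$ is bounded uniformly in $k$ and $\theta$. Call $k$ *calm* for $\theta$ if $b_i(\theta)\le\Lambda2^{\varepsilon|i-k|}$ for all $i\ge k/2-1$, where $\Lambda$ is a constant chosen below.

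**Lemma 6.1** *There is a $\Lambda'=\Lambda'(\Lambda)$ such that the following holds almost surely for all large $k$. Let $k$ be calm for $\theta$, and consider a geodesic from $\Gamma$ to a point $v$ with $|v|\ge2^{k+6}$ and $\mathrm{angle}(v,\theta)\le\alpha_k$. Then all its germs with $2^{k-2}\le|x|\le2^{k+3}$ are within distance $\Lambda'w_k$ of $\mathbb R\theta_k$.*

*Proof:* Write $v\cdot\theta=\beta2^J$ with $\beta\in[1,2)$, and put $j_1=\lfloor k/2\rfloor$. For $j_1\le j<J$, let $x_j$ be the first germ with $x_j\cdot\theta\ge\beta2^j$, and put $x_J=v$. Let $\beta2^j\psi_j$ be the component of $x_j$ orthogonal to $\theta$. By (6.2), all $\psi_j$ are small. Put
$$\Phi=1+\max_j\frac{|\psi_j|}{\alpha_k2^{(k-j)^+}}.$$
The points $x_{j-1},x_j,x_{j+1}$ lie in $Q_j(\theta,C\Phi2^{|j-k|})$. The slopes of the two chords between them differ by $2(\psi_{j+1}-\psi_j)-(\psi_j-\psi_{j-1})+O(2^{-j})$. By (2.2) and calmness,
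$$|\psi_{j+1}-\psi_j|\le\tfrac12|\psi_j-\psi_{j-1}|+C(\Lambda\Phi^\varepsilon)^{1/2}2^{\varepsilon|j-k|}\alpha_j.$$
Iteration gives
$$|\psi_{j+1}-\psi_j|\le2^{j_1-j}+C(\Lambda\Phi^\varepsilon)^{1/2}2^{\varepsilon|j-k|}\alpha_j.$$
Sum from $j$ to $J$, and use $|\psi_J|\le2\alpha_k$ and $\alpha_k\ge2^{-k/2}$. We obtain $\Phi\le C+C(\Lambda\Phi^\varepsilon)^{1/2}$, so $\Phi$ is bounded in terms of $\Lambda$. Another application of (2.2) confines the germs between $x_j$ and $x_{j+1}$, for $|j-k|\le4$. $\Box$

Let $k_0$ be a large constant. For $k\in\mathcal K+k_0$, choose a sharp $\ell\in[2^{k-k_0},2^{k-k_0+1})$. Use the frame $(\ell,\theta_k)$ with its origin at $2^k\theta_k$, and with $\lfloor2^{k_0}/(16L)\rfloor$ slabs.

Let $F_k(\theta)$ be the event that every geodesic which traverses these slabs within distance $\Lambda'w_k$ of the axis crosses a lock with slope $W$. By Proposition 4.1, for large $k$ the probability that $F_k(\theta)$ fails can be made as small as we like by the choice of $k_0$. Call $k\in\mathcal K+k_0$ *favourable* for $\theta$ if it is calm for $\theta$ and $F_k(\theta)$ occurs.

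**Lemma 6.2** *There are $\Lambda$, $k_0$, $c>0$ and an infinite deterministic set of integers $n$ with the following property. Almost surely, for all large $n$ in this set, every direction $\theta$ has at least $cn$ favourable $k\in(n,2n]$.*

*Proof:* By Lemma 5.1, there is a $c>0$ such that $\mathcal K$ has at least $4cn$ elements in $(n,2n]$ for infinitely many $n$.

Compute $b_k$ and $F_k$ using only the germs in $\{2^{k-3}<|x|<2^{k+5}\}$, and truncate $b_k$ at $2^k$. By (6.1), almost surely this changes nothing for large $k$. By (3.3), the probability of a change decays faster than any power of $2^{-k}$, so the moments of $b_k$ remain bounded. For a fixed sequence $(\theta_k)$, the variables whose indices differ by at least 8 are now independent. As $\theta$ varies, the sequence $(\theta_k)_{k\le5n}$ takes at most $C_*^n$ values, for a constant $C_*$.

Almost surely $b_i(\theta)\le2^{\varepsilon i/2}$ for all large $i$ and all $\theta$. So the indices $i>5n$ do not affect the calmness of any $k\le2n$. The number of $k\in(n,2n]$ that are not calm is then at most
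$$C\sum_{n/2-1\le i\le5n}\log^+(2b_i(\theta)/\Lambda).$$
For every $q$, we have $\mathrm E\exp(q\log^+(2b_i/\Lambda))\le2$ when $\Lambda$ is large. Choose $q$ large and then $\Lambda$ large. By Chernoff's bound, for a fixed sequence the displayed quantity exceeds $cn$ with probability at most $(2C_*)^{-n}$.

Next choose $k_0$ so large that, for a fixed sequence, more than $cn$ of the events $F_k$, $k\in(n,2n]$, fail with probability at most $(2C_*)^{-n}$. A union bound and the Borel–Cantelli lemma complete the proof. $\Box$

Constants may now also depend on $\Lambda$ and $k_0$.

**Lemma 6.3** *Let $k$ be large and favourable for the direction $\theta$ of a ray $\gamma$. Then $\gamma$ crosses a lock of the $k$th frame with slope $W$; let $M$ be its middle box. Suppose that germs are added in $M$, so that $M$ contains a chain with $\theta_k$-gain at least $C\sigma_k$, for a suitable $C$. Then all distant points within angle $\alpha_k$ of $\theta$ get the type of $\gamma$.*

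*This remains true if we also delete germs in a middle box $M'$ of the same scale at distance more than $Cw_k$ from $M$.*

*Proof:* The lock exists by Lemma 6.1 and $F_k(\theta)$. By Lemma 4.2, in the original configuration all points of $M$ have the type of $\gamma$. Their geodesics follow $\gamma$ and then stay in the neighbourhood $N$ of the lock.

Let $v$ be a distant point within angle $\alpha_k$ of $\theta$, and let $\pi$ be its original geodesic. Let $u$ and $u'$ be the first germs of $\pi$ with $x\cdot\theta_k\ge2^{k-1}$ and $x\cdot\theta_k\ge2^{k+2}$, respectively. Let the fast chain run from $g$ to $g'$. All four points are within $Cw_k$ of the axis, so
$$|u-g|+(g'-g)\cdot\theta_k+|g'-u'|\le|u-u'|+C\sigma_k.$$
By calmness, the original passage times between these points, and the costs of joining chains at them, are within $C\sigma_k$ of the corresponding distances.

Now follow the original geodesic from $\Gamma$ to $g$, then the fast chain, then the original geodesic from $g'$ to $u'$, and finally $\pi$. The first portion takes no longer than following $\pi$ to $u$ and continuing optimally to $g$. So, if the gain of the fast chain is large enough, the new chain is strictly faster than $\pi$. It has the type of $\gamma$.

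Consider a chain to $v$ from the other type. If it uses no added germ, it is no faster than $\pi$. Otherwise its first added germ lies in $M$, and is reached strictly faster by an original geodesic with the type of $\gamma$. In neither case is the chain optimal. So $v$ gets the type of $\gamma$.

By Lemma 6.1, (2.2) and (6.2), the chains of the type of $\gamma$ used in this argument all avoid $M'$. This gives the last claim. $\Box$

*Proof of Theorem 1.1:* Let $\mathcal B$ be either the event $G_i\cap\{U_i=\emptyset\}$ or, for a fixed $\theta$, the event $\{\theta\notin U_1\cup U_2\}$. We show that $P(\mathcal B)=0$. The first case gives (b), since $U_i\ne\emptyset$ clearly implies $G_i$. The second gives (a), by Fubini's theorem.

Suppose that $P(\mathcal B)=\beta>0$. On $\mathcal B$ there is a ray of type $i$ in the first case, and a ray with direction $\theta$ in the second. Given $\eta>0$, choose an event $\mathcal A$, determined by the germs in a bounded region, with $P(\mathcal A\triangle\mathcal B)\le\eta$.

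By Lemma 6.2 and averaging, there is an arbitrarily large deterministic $k$ with the following property. With probability at least $c\beta$, the event $\mathcal B$ occurs and Lemma 6.3 applies at scale $k$ to such a ray. Let $\mathcal B_M$ be the event that this happens with middle box $M$. Then
$$\sum_MP(\mathcal A\cap\mathcal B_M)\ge c\beta-\eta.$$

On $\mathcal A\cap\mathcal B_M$, plant in $M$ the fast chain required by Lemma 6.3. Since $\sigma_k\le C\sigma(\ell)$, the planted event has probability at least $c$, by the definition of a frame. So the resulting configurations fill a set $\mathcal I_M$ with $P(\mathcal I_M)\ge cP(\mathcal A\cap\mathcal B_M)$. For large $k$ the planting does not affect $\mathcal A$, and Lemma 6.3 gives $\mathcal I_M\subset\mathcal A\setminus\mathcal B$.

A configuration belongs to at most $C$ of the sets $\mathcal I_M$. For fixed $\theta$, this is because only $C$ boxes $M$ can occur. In the other case, suppose that $\omega'\in\mathcal I_M\cap\mathcal I_{M'}$, with $M$ and $M'$ more than $Cw_k$ apart. Deleting the germs planted in $M'$ gives a configuration in $\mathcal B$. But by the last part of Lemma 6.3, this configuration still has a cone of type $i$, a contradiction. So all boxes $M$ with $\omega'\in\mathcal I_M$ are within distance $Cw_k$ of each other, and there are at most $C$ such boxes.

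It follows that
$$\eta\ge P(\mathcal A\setminus\mathcal B)\ge c\,(c\beta-\eta),$$
where the constants do not depend on $\eta$. This is false for small $\eta$. $\Box$
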